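# Convergent Flows and the Complete Set of Phases of the Spin-$s$ Ising Model from Renormalization-Group Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nearest-neighbor spin-$s$ Ising model describes several ordering species that compete through chemical potentials. We determine all of its phases, for every $s$, on Migdal-Kadanoff hierarchical lattices with odd length-rescaling factor and dimension $d\ge2$. The recursion increases an explicit function, every trajectory converges to a fixed point, and all exponents are real. There are exactly $3(2s+1)(2s+3)/8$ phases for half-integer $s$ and $(s+1)(3s+2)/2$ for integer $s$, and they fill the coupling space up to a closed set of measure zero. For $s=3/2$, the eight phases found numerically by Yunus, Renklioğlu, Keskin, and Berker are completed by exactly one more, and no boundary of a positionally ordered phase has a latent heat. For every half-integer spin, each generic second-order boundary is governed by a fixed point of the spin-3/2 model. For rescaling factor 3 and sufficiently large $d$, these boundaries have only two exponents, one orientational and one positional.

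## I. INTRODUCTION

The spin-3/2 Ising model has a remarkably varied phase diagram. By following renormalization-group trajectories numerically, Yunus, Renklioğlu, Keskin, and Berker [1] found eight phases, 40 fixed points, and a plastic-crystal sequence of positional and then orientational ordering. Such a calculation samples cross-sections of a five-dimensional space. It cannot exclude further phases or nonconvergent trajectories, and it must be repeated for each spin. Here we treat the whole coupling space analytically, for all spins at once.

The spin-1/2 model, the spin-1 model [2,3], and the spin-3/2 model of Ref. [1] are the first three cases of

$$-\beta\mathcal H=\sum_{\langle ij\rangle}K(s_i,s_j),\qquad K(x,x')=K(x',x)=K(-x,-x'),\tag{1}$$

where $s_i$ takes the $q=2s+1$ values $-s,\dots,s$ and $K$ is otherwise arbitrary. We call $|s_i|$ the *species*. Pairs $(x,x')$ related by the symmetries in Eq. (1) have the same *bond type*.

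The transfer matrix $T=e^{K}$, taken entrywise, is renormalized by

$$W=T^{\circ m},\qquad RT=W^b,\qquad m=b^{d-1},\tag{2}$$

where $\circ$ denotes entrywise products and powers. This is the Migdal-Kadanoff recursion [4]. It is exact on the hierarchical lattice in which each bond is repeatedly replaced by a chain of $b$ bundles of $m$ parallel bonds [5]. Throughout, $b\ge3$ is odd and $m\ge b$ is an integer, so that $d\ge2$. Ref. [1] uses $b=3$, $m=9$. Proportional matrices are identified, and zero entries are allowed as limits of finite couplings. As in Ref. [1], a *phase* is the basin of a stable fixed point, or sink.

The recursion has been applied numerically to spin 3/2 [1,6] and, more recently, to spin 2 and mixed spins [7]. Its rigorous study as a rational map has addressed the zeros of the partition function [8]. We know of no earlier proof of convergence, or of completeness of a list of phases, for the model of Eq. (1). Neither property is automatic: other hierarchical models have chaotic flows [9] or sinks at nonzero temperature [10].

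We prove the following. Codimension refers to Hausdorff dimension in the space of finite couplings.

**(A)** Every trajectory converges to a fixed point. All eigenvalues at a fixed point are real and lie in $[0,b^d]$.

**(B)** There are exactly $3(2s+1)(2s+3)/8$ sinks for half-integer $s$ and $(s+1)(3s+2)/2$ for integer $s$. The free energy is analytic in their basins. The complement of the basins is closed and has codimension at least one.

**(C)** The free energy is differentiable unless the limiting fixed point splits into groups of species with no bonds between them. For half-integer $s$, apart from a set of codimension at least two, every boundary point flows to a first-order fixed point, a null fixed point, or a fixed point of the spin-3/2 model.

**(D)** For $b=3$, $d\ge3$, and half-integer $s$, Table I lists all singly unstable fixed points, except possibly "fully coupled" ones, defined in Sec. IV B. For all sufficiently large $d$ there are no exceptions.

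## II. GLOBAL RENORMALIZATION-GROUP FLOWS

### A. Convergence to Fixed Points

Gradient behavior has long been studied for continuum renormalization-group equations [11]. For Eq. (2), it comes from recognizing the recursion as a nonlinear power method, of the kind used by Boyd for matrix norms [12].

Normalize $\sum T^{m+1}=1$, the sum being over entries, and set

$$z=T^{\circ(m+1)/2},\qquad \Phi=\operatorname{tr}W^{b+1}.$$

Thus $z$ is a Euclidean unit vector, and $\Phi$ is the partition function of a ring of $b+1$ bundles. The next iterate is $T'=W^b/\omega$. By compactness, the normalizing factor $\omega$ lies between two positive constants.

Since $b+1$ is even, $\operatorname{tr}W^{b+1}$ is convex on symmetric matrices. With $\langle\cdot,\cdot\rangle$ the entrywise scalar product,

$$\Phi'-\Phi\ge(b+1)\langle W^b,W'-W\rangle=\frac{(b+1)\omega}{m+1}\sum\left[T'^{\,m+1}+mT^{m+1}-(m+1)T'T^m\right].$$

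The inequality of arithmetic and geometric means gives $(m+1)T'T^m\le(m-1)z^2+2zz'$ for each entry. Therefore

$$\Phi'-\Phi\ge c_1\|z'-z\|^2,\qquad c_1>0.\tag{3}$$

Now write $W=|z|^{\circ2m/(m+1)}$ and extend $\Phi$ to be homogeneous of degree zero in $z$. The result is semialgebraic and continuously differentiable, even where entries vanish. Its gradient is a bounded multiple of the component of $T^{\circ(m-1)/2}\circ T'$ orthogonal to $z$. Since $T^{\circ(m-1)/2}\circ T=z$,

$$\|\nabla\Phi\|\le c_2\|T^{\circ(m-1)/2}\circ(T'-T)\|\le c_2\|z'-z\|.\tag{4}$$

We use the Łojasiewicz inequality in the following form [13]: near a critical point $z_*$ of a $C^1$ semialgebraic function, $|\Phi-\Phi(z_*)|^\theta\le c_3\|\nabla\Phi\|$ for some $\theta\in[0,1)$. The argument that follows is standard in optimization [14].

Let $z_*$ be an accumulation point of the trajectory $z_n$. It is critical by Eqs. (3) and (4), and $g_n=\Phi(z_*)-\Phi(z_n)$ decreases to zero. If some $g_n$ vanishes, the trajectory is stationary from then on. Otherwise, while $z_n$ is near $z_*$,

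$$g_n^{1-\theta}-g_{n+1}^{1-\theta}\ge(1-\theta)g_n^{-\theta}(g_n-g_{n+1})\ge\frac{(1-\theta)c_1}{c_2c_3}\|z_{n+1}-z_n\|.$$

The left side telescopes. Once $z_n$ is close enough to $z_*$, the remaining path is too short to leave the neighborhood, and it has finite length. Hence $z_n\to z_*$, which is a fixed point by continuity.

### B. Exponents and Relevant Chemical Potentials

Scale a fixed point so that $W^b=T$, and call the set of its nonzero entries its *support*. Perturbations outside the support are annihilated to first order, because $m\ge2$. On the support, write $\delta T=T\circ\delta$ and $X=W\circ\delta$. The linearized recursion is

$$L\delta=\frac{m\,\mathcal DX}{T},\qquad \mathcal DX=\sum_{j=0}^{b-1}W^jXW^{b-1-j},$$

with entrywise division. It is self-adjoint with respect to the weights $W\circ T$, and its Rayleigh quotient is $mN(X)/M(X)$, where

$$N(X)=\langle X,\mathcal DX\rangle=\sum_{ij}h(\lambda_i,\lambda_j)X_{ij}^2,\qquad M(X)=\sum_{x,x'}X(x,x')^2\,\frac{W^b(x,x')}{W(x,x')}.\tag{5}$$

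Here $\lambda_i$ are the eigenvalues of $W$, $X_{ij}$ is taken in its eigenbasis, and $h(\lambda,\lambda')=\sum_{j=0}^{b-1}\lambda^j\lambda'^{\,b-1-j}$.

For odd $b$, $h>0$ unless $\lambda=\lambda'=0$. The eigenvalues $\Lambda=b^y$ of $L$ are therefore real and nonnegative. They are at most $bm=b^d$, because $L$ has nonnegative entries with row sums $bm$. This completes (A).

The constant eigenvector only changes the normalization. The number of other eigenvalues exceeding 1 is the *index* of the fixed point.

Chemical potentials are the perturbations $\delta=\mu(|x|)+\mu(|x'|)$. Regarding $\mu$ as a diagonal matrix, we have $X=\mu W+W\mu$ and $X_{ij}=(\lambda_i+\lambda_j)\mu_{ij}$. Hence

$$M(X)=\langle\mu W+W\mu,\ \mu W^b+W^b\mu\rangle=\sum_{ij}h(\lambda_i,-\lambda_j)X_{ij}^2 .$$

Only pairs with $\lambda_i+\lambda_j\neq0$ contribute. For these, the ratio $h(\lambda_i,\lambda_j)/h(\lambda_i,-\lambda_j)$ is at least 1 if $\lambda_i\lambda_j\ge0$. Otherwise, order the pair so that $\lambda_j/\lambda_i=-e^{-2\phi}$ with $\phi>0$. The ratio is then $\tanh\phi/\tanh b\phi>1/b$. Thus, for every chemical potential with $X\ne0$,

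$$\frac{mN(X)}{M(X)}>\frac mb=b^{d-2}\ge1.\tag{6}$$

To count these directions, form the *species graph*. Its vertices are the species that occur in the support, and its edges, including loops, join species that have a nonzero entry between them. On a connected component with $n_C$ species, the functions $\mu(a)+\mu(a')$ span a space of dimension $n_C-\epsilon_C$, where $\epsilon_C=1$ if the component is bipartite and $\epsilon_C=0$ otherwise. Constants are included. The min-max principle gives a phase rule,

$$\text{index}\ \ge\ \sum_C(n_C-\epsilon_C)-1.\tag{7}$$

Finally, $W^b$ and $W$ have the same support, so the ends of any odd walk in the support are adjacent. Each component of the support, viewed as a graph on states or on species, is therefore either complete with all loops or complete bipartite.

## III. GLOBAL PHASE DIAGRAM

### A. Phase Sinks

By Eq. (7), a fixed point of index zero has one component. This is either a single species or two species bonded only to each other. We call such a support a *pattern* $\{a,a'\}$, allowing $a=a'$.

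If $a,a'\neq0$, then $T(\sigma a,\sigma'a')\propto e^{k\sigma\sigma'}$ with $\sigma,\sigma'=\pm1$. Equation (2) becomes

$$k'=\gamma(mk),\qquad \gamma(\ell)=\operatorname{artanh}(\tanh^b\ell).\tag{8}$$

With $t=\tanh\ell$, the derivative

$$\gamma'(\ell)=\frac{b}{t^{1-b}+t^{3-b}+\dots+t^{b-1}}$$

increases strictly from 0 to 1 for $\ell>0$. Equation (8) therefore has exactly two finite nonzero fixed points $\pm k_c$, both unstable.

The other fixed points are $k=+\infty,-\infty,0$. All their nontrivial eigenvalues vanish. We call these sinks $F_{aa'}$, $A_{aa'}$, $D_{aa'}$, and write $F_a$, $A_a$, $D_a$ when $a=a'$. A pattern containing the species 0 has a single bond type and gives one sink.

With $n$ nonzero species, there are thus $3n(n+1)/2$ sinks, and $n+1$ more if $s$ is an integer. These are the numbers in (B): 3, 5, 9, 12, 18 for $s=\frac12,1,\frac32,2,\frac52$. Each sink attracts a full neighborhood, so each phase occurs at finite couplings.

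### B. Absence of Other Phases

We show that *the finite couplings flowing to fixed points of index at least $j$ form a set of codimension at least $j$*. The method is the usual one for saddle avoidance [15], with the dimension tracked.

Normalize the sum of the entries of $T$ to 1. At such a fixed point, split the linearization into invariant subspaces $U$, with eigenvalues above 1, and $V$, with eigenvalues at most 1. Choose norms and $\varepsilon>0$ so that $U$ expands by at least $1+4\varepsilon$ and $V$ by at most $1+\varepsilon$. Choose a neighborhood in which the nonlinear remainder has Lipschitz constant $\varepsilon$ in the maximum of the two norms.

Suppose that two points differ by $(u,v)\in U\oplus V$ with $|u|>|v|$. As long as both stay in the neighborhood, this inequality persists and $|u|$ grows by at least $1+3\varepsilon$ per step. The points that never leave therefore lie on a Lipschitz graph over $V$, of codimension at least $j$. Countably many such neighborhoods cover all fixed points of index at least $j$.

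It remains to pull these graphs back. The map $T\mapsto W$ is a diffeomorphism on positive matrices. The kernel of $\mathcal D$ consists of matrices supported on $\ker W\times\ker W$, and no such nonzero matrix is tangent to the manifold of matrices with the rank of $W$. Hence $W\mapsto W^b$ is an immersion on each manifold of fixed rank. The coupling space thus splits into countably many pieces on which $R$ is bi-Lipschitz, and taking preimages does not increase dimension. This proves the statement.

With $j=1$ and (A), everything outside the open basins of Sec. III A has codimension at least one.

The free energy per bond, in units of $-1/\beta$, is

$$f=\lim_{n\to\infty}(bm)^{-n}\ln|R^nT|=\ln|T|+\sum_{n\ge0}(bm)^{-n-1}\ln|RT_n|,$$

where $|\cdot|$ is the sum of entries and $T_n$ are the normalized iterates. A small complex neighborhood of a sink is mapped into itself. The series therefore converges uniformly on a complex neighborhood of each point of the basin, and $f$ is analytic there. This completes (B).

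### C. The Spin-3/2 Model

Label the species by $2|s_i|=1,3$. Eight of the nine sinks are those of Ref. [1], where $D_{13}$ is the plastic crystal $A_q$. The ninth, $A_{13}$, has the two species on opposite sublattices with antiparallel spins. It is the image of $F_{13}$ under reversal of the spins of one species.

For half-integer $s$, write

$$W(\sigma a,\sigma'a')=\tfrac12(E_{aa'}+\sigma\sigma'O_{aa'}).\tag{9}$$

Then $W$ is orthogonally equivalent to $E\oplus O$. For two species, the Cayley-Hamilton theorem gives $(O^b)_{13}=h(\nu_1,\nu_2)O_{13}$, where $\nu_1,\nu_2$ are the eigenvalues of $O$. The sign of the interspecies exchange $J_{13}$ is therefore conserved. The eight phases of Ref. [1] are all the phases with $J_{13}>0$.

## IV. PHASE BOUNDARIES

### A. First-Order Transitions

The exponent $y=d$ is the familiar signature of a first-order transition [16]. We show that $f$ is differentiable whenever the limiting fixed point has a connected species graph.

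The function $f$ is convex and nondecreasing in $K$, and $f(K+\text{const})=f(K)+\text{const}$. Its subgradients $\rho$ are therefore probability vectors on bond types.

Since $(\max T)^{bm}\le\max RT\le q^{b-1}(\max T)^{bm}$, we have $0\le f-\max K\le c$ for a constant $c$. When $\max K=0$, the subgradient inequality between $K$ and $0$ gives $\sum_e\rho_e|K_e|\le c$. Along the trajectory $K_n$, all subgradients thus concentrate on the support $\Sigma$ of the limit.

From $f(K_{n+1})=bm\,f(K_n)$, the directional derivatives satisfy

$$f'(K_0;\delta_0)=f'(K_n;\delta_n),\qquad \delta_{n+1}=P_n\delta_n,$$

where $P_n=(bm)^{-1}\partial K_{n+1}/\partial K_n$ is a stochastic matrix. In particular, $\delta_n$ is bounded.

The rows of $P_n$ in $\Sigma$ converge to those of $L/bm$. Any two types in $\Sigma$ that share a species are coupled by $L$, through a walk $x\to x''\to x\to x'$ padded to length $b$. If the species graph is connected, $L/bm$ is therefore irreducible with positive diagonal, and its powers converge to a matrix with equal rows. It follows that the oscillation of $\delta_n$ on $\Sigma$ tends to zero. Hence

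$$f'(K_0;\delta_0)+f'(K_0;-\delta_0)=\max_{\rho,\rho'\in\partial f(K_n)}(\rho-\rho')\cdot\delta_n\longrightarrow0,$$

and $f$ is differentiable at $K_0$.

For $s=3/2$, a disconnected limit has vanishing interspecies entries. Their size $\varepsilon$ relative to the largest entry obeys $\varepsilon'\le4^{b-1}\varepsilon^m$, so a whole neighborhood of $K_0$ avoids the phases $F_{13}$, $A_{13}$, and $A_q$. Consequently, *no point on the boundary of these three phases has a latent heat or a density jump*. This accounts for the absence of first-order boundaries around $F_{13}$ and $A_q$ in Ref. [1].

### B. Singly Unstable Fixed Points

Let $s$ be half-integer. By Sec. III B, only fixed points of index one attract more than a set of codimension two outside the phases. Equation (7) leaves four kinds of support. Two relabelings commute with $R$: reversing the spins of one species, and $T(x,x')\to T(x,-x')$.

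*1. One pattern.* The fixed points are $\pm k_c$ of Eq. (8). They separate $D_{aa'}$ from $F_{aa'}$ or $A_{aa'}$. We call them *orientational*.

*2. Two patterns with no common species.* The relative weight of the two blocks has eigenvalue $b^d$, so each block must be a sink. Each such pair of sinks gives exactly one *first-order* fixed point.

*3. One species bonded to two others.* Let the two kinds of bond have couplings $k_j$, even parts $E_j$, and $t_j=\tanh mk_j$, for $j=1,2$. Taking the $b$th powers of $E$ and $O$ in Eq. (9) gives

$$\tanh k_j'=r\,t_j,\qquad r=\left(\frac{t_1^2E_1^2+t_2^2E_2^2}{E_1^2+E_2^2}\right)^{(b-1)/2}.$$

If $r=0$ or $r=1$, the $k_j$ are both zero or both infinite. The ratio of the two weights is raised to the power $m$ at each step, so $y=d-1$. The remaining eigenvalues vanish. Following Ref. [1], we call such fixed points *null*.

Suppose instead that $0<r<1$. The function $\tanh k/\tanh mk$ increases strictly from $1/m$ for $k>0$. Thus $r>1/m$, and the nonzero $|k_j|$ are equal.

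- If one $k_j$ vanishes, perturbing it gives an eigenvector with eigenvalue $mr>1$.
- If neither vanishes, then after relabeling, $T$ is the tensor product of a species matrix and the Ising matrix at $\pm k_c$. It inherits the unstable Ising eigenvector.

In both cases the eigenvector is orthogonal to the chemical potentials, so the index is at least two.

*4. Two species, each bonded to itself and to the other.* This is a fixed point of the spin-3/2 model, with the same nonzero eigenvalues.

Cases 1 to 4 complete (C). Raising a half-integer spin beyond 3/2 thus produces no new generic critical exponent.

Case 4 can be reduced further. The graph on the four states is two complete components, or complete bipartite, or complete. Up to relabeling, the first two possibilities give

$$T=B\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad\text{or}\quad T=B\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}v&1\\1&w\end{pmatrix}.$$

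If the graph is complete and $O=0$, then $T=B\otimes\begin{pmatrix}1&1\\1&1\end{pmatrix}$. In all these cases, $B$ is a positive fixed point of Eq. (2) and has the same nonzero eigenvalues as $T$. Counting the relabelings, each $B$ gives five fixed points. The only remaining possibility, that all 16 entries are positive and $O\ne0$, we call *fully coupled*.

If $v=w$, then $B$ is an Ising matrix with coupling $0$ or $\pm k_c$. Coupling $0$ is a null fixed point. Couplings $\pm k_c$ have index two, one eigenvalue being thermal and the other being $m\,h(\lambda_1,\lambda_2)/h(\lambda_1,-\lambda_2)$. Reversing the coupling reverses $\lambda_2$, so the two exponents given by this formula add up to $2(d-1)$. The numerical values in Ref. [1] agree: $2.5732+1.4268=4$.

## V. THE $b=3$ LATTICES

We now take $b=3$ and $m\ge9$, and prove (D).

### A. The Positional Fixed Point

There is exactly one fixed point $B$ with $v>w$, and it has index one. To see this, put $\xi=v^m$, $\eta=w^m$, and $\alpha=1+\xi^2+\xi\eta+\eta^2$. The recursion is

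$$v'=\xi+G,\qquad w'=\eta+G,\qquad G=(\xi+\eta)(1-\xi\eta)/\alpha .\tag{10}$$

A fixed point has $v-v^m=w-w^m\equiv\kappa$ and $\kappa=G$.

For $v>w$, the two roots lie on opposite sides of $m^{-1/(m-1)}>0.75$. Hence $\kappa>0$, $v<1$, and $\eta<w/m$. Since $G\le\frac12+\eta$, we have $w\le\frac12+2\eta$. This gives successively $w\le9/14$, $w<0.538$, and $w<0.51$.

Consider $v,w,\xi,\eta$ as functions of $\kappa$ on the range $0<w\le0.51$. There,

$$\eta<0.0024,\qquad mw^{m-1}<0.042,\qquad mv^{m-1}>m\xi=m(v-\kappa)>2 .$$

It follows that $-2<d\xi/d\kappa<0$ and $0<d\eta/d\kappa<0.05$. Direct differentiation gives $\partial_\eta G\le1$ and

$$\partial_\xi G=\frac{1-2\xi\eta-\eta^2-G(2\xi+\eta)}{\alpha}\ge-4.5\eta-2\eta^2>-0.011 .$$

Thus $dG/d\kappa<1$, and $\kappa-G$ is strictly increasing. It tends to $-\frac12$ as $w\to0$ and is positive at $w=0.51$, so it has exactly one zero.

By Eq. (5), the product of the two nontrivial eigenvalues is

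$$\Lambda_1\Lambda_2=3m^2(1-\xi\eta)^2(vw)^{m-1}/\alpha^2<0.126\,m .$$

Equation (6) gives $\Lambda_1>m/3$, so $\Lambda_2<0.38$. We call this fixed point *positional*.

To identify the phases it separates, note that the half-plane $v>w$ is invariant under Eq. (10). No trajectory in it converges to a non-sink fixed point with equal diagonal entries, because Eq. (6) shows that the difference of those entries grows there. The half-plane therefore consists of a single-species basin, the mixed-species basin, and the points flowing to the positional fixed point. These points form the boundary between the two basins.

Every singly unstable fixed point in Table I is hyperbolic, with its unstable direction inside its support. Its local stable manifold is a hypersurface transverse to that direction, and so contains positive matrices. Each entry therefore governs a boundary at finite couplings.

### B. Fully Coupled Fixed Points

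We show that for all sufficiently large $m$, every fully coupled fixed point has index at least two. It suffices to find a three-dimensional space of perturbations on which $mN>M$.

Suppose that the claim fails along a sequence $m\to\infty$. Normalize $\max W=1$, so that $W=(W^3/\max W^3)^{\circ m}$, and pass to a subsequence with $W\to W_\infty$. Let $S$ be the support of $W_\infty$. It is a subset of the six bond types $11\pm$, $33\pm$, $13\pm$, where the sign is $\sigma\sigma'$.

Odd walks in $S$ must join every pair of states. Otherwise, let $\varepsilon>0$ be the largest entry of $W$ among the pairs not so joined. Then $\varepsilon\to0$ and $\varepsilon\le(16\varepsilon)^m$, which is impossible. So $S$ is connected and not bipartite. It has at least three types, and if it has exactly three, then up to relabeling and exchange of species it is one of

$$\{13+,11+,33-\},\qquad\{13+,11+,11-\},\qquad\{13+,13-,11+\}.$$

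*Case $O_\infty\neq0$.* By Eq. (5), the kernel of $N_\infty$ has dimension at most two. It is spanned by an even vector $\psi\psi^{\mathsf T}\oplus0$, present if $E_\infty\psi=0$ for some $\psi\ne0$, and by the analogous odd vector, present if $O_\infty$ is singular. If $E_\infty$ is singular, all its entries are positive, and the even vector is nonzero on all six types.

We claim that $N_\infty$ has rank at least three on perturbations supported in $S$.

- For $|S|\ge5$, this follows from the dimension of the kernel.
- For $|S|=4$, the even vector is not supported in $S$.
- For $|S|=3$, neither vector is supported in $S$. Indeed, $O_\infty$ is nonsingular except in the third set with $(O_\infty)_{13}=0$, and then the odd vector lives on $33\pm$.

Since $M$ stays bounded on these perturbations, $mN>M$ on a three-dimensional space for large $m$.

*Case $O_\infty=0$.* Now $S$ contains all six types, or all except $33\pm$ after exchanging the species if necessary. All entries of $W_\infty^3$ are positive. Put

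$$\nu=\|O\|\to0,\qquad t_{aa'}=\frac{O_{aa'}}{E_{aa'}}=\tanh mk_{aa'},\qquad u_{aa'}=\frac{(O^3)_{aa'}}{(E^3)_{aa'}}=\tanh k_{aa'} .$$

With $C$ denoting constants independent of $m$, we have $|u|\le C\nu^3$ and $|t|\le m|u|$. On $S$, $|t|\le C\nu\to0$, and therefore $|u|\le C\nu/m$.

If $33\pm$ is missing from $S$, then $(E_\infty^3)_{33}<(E_\infty^3)_{11}$, so $E_{33}$ is exponentially small in $m$. In that event,

$$\nu^4\le\operatorname{tr}O^4=\sum_{aa'}E_{aa'}(E^3)_{aa'}\,t_{aa'}u_{aa'}\le C\nu^2/m+CmE_{33}\nu^6 .$$

This gives $\nu^2\le C/m$ and $|t_{33}|\le Cm\nu^3\to0$. Thus all the $t_{aa'}$ tend to zero in either event.

For the perturbation $X=0\oplus O$,

$$N(X)=3\sum_{aa'} E_{aa'}(E^3)_{aa'}\,tu,\qquad M(X)=\sum_{aa'} E_{aa'}(E^3)_{aa'}\,\frac{t^2(1-tu)}{1-t^2}.$$

Since $u=(1+o(1))\,t/m$, we obtain $mN(X)/M(X)\to3$.

For a chemical potential $Y=\mu W+W\mu$, Eq. (6) gives $N(Y)\ge M(Y)/3\ge\|\mu\|^2/C$. The cross term is

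$$\langle\mathcal DX,Y\rangle=6\operatorname{tr}(\mu O^4),$$

which is at most $C\nu^2\sqrt{N(X)N(Y)}$ in absolute value. For large $m$, uniformly over $(\zeta,\mu)\neq0$, we therefore have

$$mN(\zeta X+Y)>2M(\zeta X)+2M(Y)\ge M(\zeta X+Y).$$

This space is again three-dimensional. Both cases contradict the assumption, and (D) follows.

For $s=3/2$ and such $d$, Table I has no boundary between $D_1$ or $D_3$ and $F_{13}$ or $A_{13}$. Positional and orientational order then generically appear in separate steps. From $s=5/2$ on, they can also appear together, across the first-order boundary between $D_a$ and $F_{a'a''}$ with three distinct species.

## VI. CONCLUSION

We have found all the phases of the nearest-neighbor spin-$s$ Ising model, for every $s$, on the hierarchical lattices of Eq. (2), including the $d=3$ lattice of Ref. [1]. Cycles, chaos, complex exponents, and phases with more than two species are excluded. A latent heat requires a fixed point with disconnected groups of species. The spin-3/2 model already contains the generic critical behavior of all half-integer spins.

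For cubic lattices, these results have the approximate status of the Migdal-Kadanoff recursion. We have not classified the multicritical points, and the threshold dimension in (D) is not explicit. In particular, we have not excluded a singly unstable, fully coupled spin-3/2 fixed point at $d=3$; none appears in the numerical work of Ref. [1]. Results (A) to (C) do not depend on this question.

**TABLE I.** Sinks and singly unstable fixed points for half-integer $s$, $b=3$, and $d\ge3$, in the sense of (D). The letters $X$ and $X'$ are either both $D$ or each one of $F,A$. The decimal exponents are the $d=3$ values computed in Ref. [1].

| Fixed point | Phases | Relevant exponent | Number for $s=3/2$ | Tabulated in [1] |
|---|---|---|---|---|
| Sink | $F_{aa'}$, $A_{aa'}$, $D_{aa'}$ | none | 9 | 8 |
| Orientational | $D_{aa'}$ and $F_{aa'}$; $D_{aa'}$ and $A_{aa'}$ | from Eq. (8); 0.9260 | 6 | 5 |
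| Positional | $X_a$ and $X'_{aa'}$ | from Eq. (10); 1.8104 | 10 | 4 |
| First-order | any two with no common species | $d$ | 9 | 4 |
| Null | $X_a$ and $X_{a'}$; $X_{aa'}$ and $X'_{aa''}$ (three species) | $d-1$ | 5 | 2 |
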